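\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bu}{\bullet}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\pn}{(\varphi,\nabla)}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rig}{\mathrm{rig}}
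\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[A Lefschetz $(1,1)$ theorem for proper schemes]{A Lefschetz $(1,1)$ theorem for arbitrary proper schemes in equicharacteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal X$ be any proper scheme over $k\pow{t}$, with $k$ perfect of characteristic $p$. We show that a power of a line bundle on the special fibre lifts to $\mathcal X$ if and only if its Chern class specialises into the $\mathcal E^\dagger$-valued rigid cohomology of the generic fibre. This removes semistability and projectivity from a theorem of Lazda and P\'al. We then extend the criterion to every complete Noetherian local base of characteristic $p$, by proving that liftability is detected by finitely many formal arcs. As an application, Morrow's crystalline variational Tate conjecture holds for divisors in all smooth proper families.
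\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The variational Hodge and Tate conjectures predict that the cohomology class of a cycle decides whether that cycle spreads out from one member of a family to the others. For divisors on complex varieties this comes from the exponential sequence. Over a $p$-adic discrete valuation ring, a power of a line bundle on the special fibre lifts exactly when its Chern class lies in the first step of the Hodge filtration. This is due to Berthelot and Ogus \cite{BO83} for smooth schemes and to Yamashita \cite{Yam11} for semistable ones. The mixed characteristic theory has since been extended to $K$-theory classes by Antieau, Mathew, Morrow and Nikolaus \cite{AMMN22}, whose obstruction for singular schemes lies in derived de Rham cohomology, and in the semistable case by Binda, Lundemo, Merici and Park \cite{BLMP26}.

In equicharacteristic $p$ there are two kinds of criterion. The first asks for a lift of the Chern class to the cohomology of the total space; see \cite[Corollary 3.4]{Mor14}, \cite[Theorem 3.4]{Mor15} and \cite[Corollary 4.4]{LP19}. The second, like the Hodge condition, refers only to the relative cohomology of the family. Morrow proved such a criterion for smooth projective schemes over $k\pow{t_1,\ldots,t_n}$ \cite[Theorem 3.5]{Mor14}. Lazda and P\'al did so for semistable projective schemes over $k\pow{t}$ \cite[Theorem 4.5]{LP19}, with the Hodge filtration replaced by the lattice
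\[ H^2_\rig(X/\cur E^\dagger)\subset H^2_\rig(X/\cur R) \]
in the cohomology of the generic fibre $X$. Here $\cur R$ is the Robba ring and $\cur E^\dagger$ is its bounded subring. Both proofs use the hard Lefschetz theorem.

We show that the second criterion needs no hypothesis besides properness. Let $\cur X$ be a proper scheme over $k\pow{t}$ with special fibre $X_0$. It need not be projective, flat or reduced, and its generic fibre may be singular. We construct a canonical map
\[ \spe:H^2_\cris(X_0/W)_{\Q}^{\varphi=p}\rightarrow H^2_\rig(X/\cur R)^{\nabla=0}, \]
which in the semistable case is the one used in \cite{LP19}.

\begin{theoremu}[\ref{main}] A class $\cur L\in\Pic(X_0)_{\Q}$ lifts to $\Pic(\cur X)_{\Q}$ if and only if $\spe(c_1(\cur L))$ lies in $H^2_\rig(X/\cur E^\dagger)$.
\end{theoremu}

The restriction on the base can be removed too. By an \emph{arc} of a local ring $A$ we mean a local homomorphism $a:A\rightarrow k\pow{t}$, where $k$ is any perfect field. Given a proper $A$-scheme, we write $X_a$ for the generic fibre and $\spe_a$ for the specialisation map of its base change along $a$.

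\begin{theoremu}[\ref{general}] Let $A$ be a complete Noetherian local ring of characteristic $p$, and $\cur X$ a proper $A$-scheme with closed fibre $X_0$. There are an integer $e\geq0$ and finitely many arcs $a_1,\ldots,a_s$ such that, for every $\cur L\in\Pic(X_0)$, the following are equivalent.
\begin{enumerate}
\item $\cur L$ lifts to $\Pic(\cur X)_{\Q}$.
\item $\cur L^{p^e}$ lifts to $\Pic(\cur X)$.
\item $\spe_a(c_1(\cur L))\in H^2_\rig(X_a/\cur E^\dagger)$ for every arc $a$.
\item $\spe_a(c_1(\cur L))\in H^2_\rig(X_a/\cur E^\dagger)$ for $a=a_1,\ldots,a_s$.
\end{enumerate}
\end{theoremu}

Here $A$ may be singular and its residue field imperfect. As corollaries we obtain the divisor case of \cite[Conjecture 0.1]{Mor14} for all smooth proper families, proved there for projective ones, and the algebraicity criterion \cite[Theorem 5.2]{LP19} at places with arbitrary reduction. The coefficients cannot be enlarged from $\Q$ to $\Q_p$, by the counter-example in \cite[\S6]{LP19}. We make no claim about cycles of higher codimension.

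Two arguments carry the proof. Over $k\pow{t}$ we compare line bundles with syntomic cohomology \emph{relative to} $W\pow{t}$, by means of Kato's symbol map \cite{Kat87}. The comparison resembles Zink's description of a formal group as the cokernel of a divided Frobenius \cite{Zin02}. It avoids hard Lefschetz and works for simplicial schemes, so it can be combined with de Jong's alterations \cite{dJ96} and the descent theorem of Bhatt and Scholze \cite{BS17}. Alterations were used to define a specialisation map in mixed characteristic by Wu \cite{Wu15}. For a general base we compute the obstruction group by a complex of finite dimensional formal groups, an idea going back to Artin and Mazur \cite{AM77} and Raynaud \cite{Ray79}. We then show that, near the origin and up to a power of $p$, the image of a homomorphism of formal groups is cut out by convergent equations. These equations can be tested on an arc.

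The article is organised as follows. The map $\spe$ is built in \S\ref{spec}. The two results on formal groups are in \S\ref{formal}, and \S\ref{arcs} uses them to reduce the lifting problem to arcs. The main theorems are proved in \S\ref{lef}, and \S\ref{glob} contains the global applications.

\subsection*{Notations and conventions}

The letter $k$ denotes a perfect field of characteristic $p>0$. We put $W=W(k)$, $K=W[1/p]$, $R=k\pow{t}$, $F=k\lser{t}$ and $\fS=W\pow{t}$. The rings $R$ and $\fS$ carry the log structure generated by $t$, and $\fS$ carries the Frobenius lift $\sigma$ with $\sigma(t)=t^p$. We write $\cur E^+=\fS[1/p]$, $\cur R^+$ for the ring of analytic functions on the open unit disc over $K$, and $\cur E=\Gamma[1/p]$, where $\Gamma$ is the $p$-adic completion of $\fS[1/t]$. Inside $\cur R$ we have $\cur R^+\cap\cur E^\dagger=\cur E^+$. For a finite extension $F'=k'\lser{t'}$ of $F$, the corresponding rings are denoted $R'$, $\fS'$, $\cur R'$ and so on. If $\cur Y$ is an $R$-scheme, then $Y_0$ and $Y$ are its special and generic fibres. A homomorphism of abelian groups is an \emph{isogeny} if its kernel and cokernel are killed by a power of $p$.

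\section{Specialisation maps for arbitrary models}\label{spec}

Fix a proper $R$-scheme $\cur X$. By \cite{LP16} (see also \cite[\S1]{LP19}), the group $H^2_\rig(X/\cur E^\dagger)$ is a $\pn$-module over $\cur E^\dagger$ whose base change to $\cur E$ is Berthelot's $H^2_\rig(X/\cur E)$. Its base change to $\cur R$ is denoted $H^2_\rig(X/\cur R)$. In this section we map the cohomology of $X_0$ into the latter.

Equip a proper $R$-scheme with the log structure of functions invertible on the generic fibre. We call the scheme \emph{toroidal} if it is then fine and saturated, and log smooth of Cartier type over $R$. Toroidal schemes are flat with smooth generic fibre, and every $R$-morphism between them respects the log structures. Proper semistable schemes are toroidal. The class is stable under base change to a finite extension $R'$: the base changed log scheme is saturated \cite{Tsj19} and log regular, so its log structure is again the one above \cite[Theorem 11.6]{Kat94}.

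\begin{definition} A \emph{cover} of $\cur X$ consists of a finite extension $R'$ and an augmented simplicial scheme $\cur Y^\bu\rightarrow\cur X_{R'}$, truncated at level $3$, such that each $\cur Y^n$ is toroidal over $R'$ and each map $\cur Y^n\rightarrow(\mathrm{cosk}_{n-1}\cur Y^\bu)^n$ is surjective on generic fibres.
\end{definition}

\begin{lemma}\label{covers} Covers exist, and any two are dominated by a third.
\end{lemma}

\begin{proof} By \cite[Theorem 6.5]{dJ96}, an integral, proper and flat $R$-scheme has an alteration which is strictly semistable over a finite extension of $R$. Apply this to the horizontal components of a proper $R$-scheme $\cur T$. Choose a normal extension $R'$ containing all the extensions that occur, and take the disjoint union of the base changes along all embeddings into $R'$. This is a toroidal $R'$-scheme mapping to $\cur T_{R'}$, surjectively on generic fibres. Both claims now follow from the level by level construction of \cite[\S6.2]{Del74}, enlarging $R'$ at each of the four levels.
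\end{proof}

Let $\cur Y^\bu$ be a $3$-truncated simplicial toroidal $R$-scheme. By its cohomology we mean that of the total complex formed from the face maps in levels $0\leq n\leq3$. In degrees $\leq2$ this agrees with the cohomology of any simplicial scheme extending $\cur Y^\bu$. Put
\[ M^q=H^q_{\log\text{-}\cris}(\cur Y^\bu/\fS)[1/p]. \]
This has a Frobenius $\varphi$ and a logarithmic Gauss--Manin connection. We let $\nabla$ denote the action of $t\,d/dt$, so that $\nabla\varphi=p\varphi\nabla$, and we let $N$ be the operator it induces on $M^q/tM^q$.

\begin{lemma}\label{free} Each $M^q$ is finite free over $\cur E^+$, and $\varphi$ induces an isomorphism $\sigma^*M^q\cong M^q$. Moreover
\[ M^q/tM^q=H^q_{\log\text{-}\cris}(Y_0^\bu/W^\times)_{\Q},\qquad M^q\otimes\cur E=H^q_\cris(Y^\bu/\Gamma)_{\Q}, \]
where $W^\times=\fS/t$ has the induced log structure.
\end{lemma}

\begin{proof} For a single toroidal scheme, log crystalline cohomology commutes with derived base change and its Frobenius is an isogeny \cite[2.20--2.24]{HK94}. It is a perfect complex over $\fS$, since its reduction modulo $p$ is the log de Rham cohomology of a proper scheme. These properties pass to the finite total complex. The ring $\cur E^+$ is a principal ideal domain. The torsion submodule of $M^q$ is isomorphic to its pullback by $\sigma$, whose dimension over $K$ is $p$ times as large, so it vanishes. The last two formulae follow by base change.
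\end{proof}

The next lemma is a form of Dwork's trick. We write $M=M^2$.

\begin{lemma}\label{dwork} Every $x\in(M/tM)^{\varphi=p}$ has a unique lift $\tilde x\in(M\otimes\cur R^+)^{\varphi=p}$. If $Nx=0$, then $\tilde x$ is horizontal, and it is the only horizontal lift of $x$.
\end{lemma}

\begin{proof} The image $\Lambda\subset M$ of the integral cohomology is stable under $\varphi$, so $(\varphi/p)^n(t\Lambda)\subset p^{-n}t^{p^n}\Lambda$. For any lift $m\in M$ of $x$, the sequence $(\varphi/p)^nm$ therefore converges in $M\otimes\cur R^+$ to a lift $\tilde x$ of the required kind. An element of $tM\otimes\cur R^+$ fixed by $\varphi$ or by $\varphi/p$ is divisible by all powers of $t$, hence zero. This gives uniqueness. It also gives $\nabla\tilde x=0$, since $\nabla\tilde x$ is fixed by $\varphi$ and reduces to $Nx$. Finally $N$ is nilpotent because $N\varphi=p\varphi N$, so $\nabla$ is injective on $t^nM/t^{n+1}M$ for $n\geq1$. Hence a horizontal section is determined by its reduction.
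\end{proof}

\begin{proposition}\label{sp} There is a canonical homomorphism
\[ \spe:H^2_\cris(X_0/W)_{\Q}^{\varphi=p}\rightarrow H^2_\rig(X/\cur R)^{\nabla=0} \]
with the following properties.
\begin{enumerate}
\item Let $\cur Y^\bu$ be any cover, defined over $R'$, and let $M=H^2_{\log\text{-}\cris}(\cur Y^\bu/\fS')[1/p]$. Then $\spe(x)$ lies in $H^2_\rig(X/\cur E^\dagger)$ if and only if the pullback of $x$ to $M/t'M$ lifts to $M^{\varphi=p}$.
\item If $\widetilde{\cur L}\in\Pic(\cur X)$, then $\spe(c_1(\widetilde{\cur L}|_{X_0}))=c_1(\widetilde{\cur L}|_X)$, and this class lies in $H^2_\rig(X/\cur E^\dagger)$.
\end{enumerate}
\end{proposition}

\begin{proof} Write $H=H^2_\rig(X/\cur E^\dagger)$. Choose a cover, and a lift $\fS\rightarrow\fS'$ of $R\rightarrow R'$ sending $t$ to a unit times a power of $t'$. The generic fibre $Y^\bu$ is a truncated proper hypercovering of $X_{F'}$ by smooth proper varieties. Rigid cohomology satisfies descent for proper hypercoverings \cite{Tsu03}, and it agrees with rational crystalline cohomology on smooth proper varieties \cite[Proposition 1.9]{Ber97}. The second comparison is a map between the de Rham complexes of an embedding system, so it applies to $Y^\bu$ and respects $\varphi$ and $\nabla$. With Lemma \ref{free} we get an isomorphism of $\pn$-modules
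\[ H\otimes\cur E'\cong H^2_\rig(X_{F'}/\cur E')\cong H^2_\cris(Y^\bu/\Gamma')_{\Q}\cong M\otimes\cur E'. \]
Base change of $\pn$-modules from $\cur E'^\dagger$ to $\cur E'$ is fully faithful \cite[Theorem 5.1]{Ked04}, so this descends uniquely to $H\otimes\cur E'^\dagger\cong M\otimes\cur E'^\dagger$.

The pullback of $x$ to $M/t'M$ is killed by $N$, as it comes from cohomology over $W'$ with the trivial log structure. Lemma \ref{dwork} gives an element
\[ \tilde x\in D_{F'}(H):=(H\otimes\cur R')^{\nabla=0}. \]

We now remove the choices. Different lifts of $R\rightarrow R'$, or of Frobenius, give pullbacks of $H$ that are identified by the Taylor series of $\nabla$ (compare \cite[\S3]{Tsu98}). Thus $D_{F'}(H)$ is functorial in the extension $F'/F$. If this extension is normal with automorphism group $G$, then $D_{F'}(H)^G=D_F(H)$. For Galois extensions this is Galois descent. For the purely inseparable extension of degree $p^n$, the map $D_F(H)\rightarrow D_{F'}(H)$ is identified with $\varphi^n$, which is bijective on the finite dimensional $K$-vector space $D_F(H)$.

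The element $\tilde x$ is the unique horizontal section of $M\otimes\cur R'^+$ with a prescribed reduction, and crystalline pullback preserves both conditions. So $\tilde x$ is compatible with morphisms of covers, including those lying over an extension or an automorphism of $R'$. By Lemma \ref{covers} it is independent of the cover. Taking $F'$ normal and comparing a cover with its conjugates, we see that $\tilde x$ is $G$-invariant. We define $\spe(x)=\tilde x\in D_F(H)$.

Since $\cur R\cap\cur E'^\dagger=\cur E^\dagger$ and $\cur R'^+\cap\cur E'^\dagger=\cur E'^+$, we have $\spe(x)\in H$ if and only if $\tilde x\in M$. This proves (1). In the situation of (2), $\tilde x$ is the Chern class in $M$ of the pullback of $\widetilde{\cur L}$, whose image in $M\otimes\cur E'$ is the Chern class of $\widetilde{\cur L}|_X$.
\end{proof}

If $\cur X$ is semistable we may use the constant cover. Then $\spe(c_1(\cur L))$ is the element of $H^2_\rig(X/\cur R)$ that appears in \cite[Theorem 4.5]{LP19}.

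\section{Preliminaries on formal groups}\label{formal}

This section contains the two facts about formal groups needed for a general base. Let $A$ be a Noetherian ring of characteristic $p$, and $\E$ its $p$-typical Cartier ring. In $\E$ we have $\sF\sV=\sV\sF=p$ and $[a]\sV=\sV[a^p]$. An $\E$-module $C$ is \emph{reduced} if $\sV$ is injective on $C$ and $C$ is $\sV$-adically complete. We write $\Lie C$ for the $A$-module $C/\sV C$. Formal groups will be commutative, smooth and finite dimensional, with free Lie algebra. We use the following parts of Cartier theory \cite[Chapters III and IV]{Zin84}.

\begin{itemize}
\item[(a)] Sending a formal group $G$ to its module $M(G)$ of $p$-typical curves is an equivalence onto the reduced modules with finite free Lie algebra. If $\gamma_1,\ldots,\gamma_m\in M(G)$ lift a basis of the Lie algebra, then each element of $M(G)$ is uniquely a sum $\sum_{n,i}\sV^n[c_{ni}]\gamma_i$, and $(z_i)\mapsto\sum_i\gamma_i(z_i)$ is a system of coordinates on $G$.
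\item[(b)] For any $c_{ijn}\in A$, the map $\rho:\E^r\rightarrow\E^r$ given by $e_i\mapsto\sF e_i-\sum_{j,n}\sV^n[c_{ijn}]e_j$ is injective. Its cokernel is the module of a formal group, and the $e_i$ give a basis of the Lie algebra.
\item[(c)] For an $A$-algebra $B$, the Witt ring $W(B)=M(\widehat{\mathbb G}_{m,B})$ is a reduced $\E$-module with Lie algebra $B$. For a finite free $\E$-module $P$ and a nilpotent $A$-algebra $\mathfrak n$, put $P(\mathfrak n)=\widehat W(\mathfrak n)\otimes_{\E}P$, where $\widehat W$ denotes Witt vectors with finitely many non-zero entries. This is exact in $\mathfrak n$, and equals $\mathfrak n\otimes_A\Lie P$ if $\mathfrak n^2=0$. Linear maps $P\rightarrow M(G)$ and $P\rightarrow W(B)$ induce natural homomorphisms $P(\mathfrak n)\rightarrow G(\mathfrak n)$ and $P(\mathfrak n)\rightarrow1+\mathfrak n\otimes_AB$. If $\mathfrak n^2=0$, these are given by the maps on Lie algebras.
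\end{itemize}

If $A'$ is an $f$-adically complete $A$-algebra, we define $G(f^nA')$ and $P(f^nA')$ as the limits of the values on $f^nA'/f^mA'$. As $A$ has characteristic $p$, multiplication by $p$ carries the value on $f^nA'$ into the value on $f^{2n}A'$.

The first result is in the spirit of \cite{Ray79}. We give a proof, since we need it without flatness.

\begin{proposition}\label{resolution} Let $C$ be a bounded complex of reduced $\E$-modules such that $\Lie C$ has finitely generated cohomology. There are a bounded above complex $P$ of finite free $\E$-modules, a bounded above complex $G^\bu$ of formal groups, and maps $M(G^\bu)\leftarrow P\rightarrow C$ inducing quasi-isomorphisms on Lie algebras.
\end{proposition}

\begin{proof} Suppose that $H^i(\Lie C)=0$ for $i>q$. Successive approximation along the $\sV$-adic filtration shows that $H^i(C)=0$ for $i>q$. Hence there are cocycles $x_1,\ldots,x_r\in C^q$ whose classes generate $H^q(\Lie C)$. By successive approximation again, we can write
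\[ \sF x_i=\sum_{j,n}\sV^n[c_{ijn}]x_j+dy_i,\qquad y_i\in C^{q-1}. \]
Let $\rho:L_q\rightarrow E_q$ be the map of free modules of rank $r$ attached to the $c_{ijn}$ in (b), viewed as a complex in degrees $q-1$ and $q$. The $y_i$ and $x_i$ define a map from this complex to $C$. Its cone is a bounded complex of reduced modules. Since the Lie algebra of $[L_q\rightarrow E_q]$ is quasi-isomorphic to $A^r[-q]$, the Lie algebra of the cone has finitely generated cohomology, vanishing in degrees $\geq q$.

Repeat this step with the cone, and continue indefinitely. We obtain a map $P\rightarrow C$ which is a quasi-isomorphism on Lie algebras, where $P^i=E_i\oplus L_{i+1}$, and where the component $L_i\rightarrow E_i$ of the differential is $\pm\rho$. As $\rho$ is injective, the submodules $L_{i+1}\oplus dL_i\subset P^i$ form a contractible subcomplex. The quotient complex has terms $E_i/\rho(L_i)$, so it is $M(G^\bu)$ for a complex of formal groups $G^\bu$. These terms have no $\sV$-torsion, so $\Lie P\rightarrow\Lie M(G^\bu)$ is surjective with contractible kernel.
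\end{proof}

\begin{proposition}\label{image} Let $(A,\fm)$ be a complete local domain, and $u:G\rightarrow H$ a homomorphism of formal groups over $A$. There is a non-zero $\delta\in A$ with the following property. For every non-zero multiple $f\in\fm$ of $\delta$ and every injective arc $A\rightarrow R$, the kernel of
\[ H(fA)/uG(fA)\rightarrow H(fR)/uG(fR) \]
is killed by a power of $p$.
\end{proposition}

\begin{proof} Let $Q$ be the fraction field of $A$, and set
\[ S=\{\mu\in M(H): p^n\mu\in uM(G)\text{ for some }n\}. \]
This is an $\E$-submodule. Since $\sF\sV=p$, we have $\mu\in S$ whenever $\sV\mu\in S$. Let $r$ be the rank of the image of $S$ in $\Lie H$. Choose $\gamma_1,\ldots,\gamma_r\in S$ and $\gamma_{r+1},\ldots,\gamma_m\in M(H)$ which together give a basis of $\Lie H\otimes Q$. Fix $b$ with $p^b\gamma_i\in uM(G)$ for all $i\leq r$. In fixed coordinates on $H$, the map $\gamma(z)=\sum_i\gamma_i(z_i)$ is given by power series over $A$. Its Jacobian matrix $\mathsf J$ at the origin has determinant $\delta\neq0$.

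We claim that the last $m-r$ coordinates of $\gamma^{-1}\circ u$ vanish, as power series over $Q$. For $\mu\in S$ there are $g\neq0$ and $a_i$ in $A$ such that $[g]\mu=\sum_{i\leq r}[a_i]\gamma_i+\sV\mu'$, and then $\mu'\in S$. For any $c\in Q$ this gives
\[ [c]\mu=\sum_{i\leq r}[ca_i/g]\gamma_i+\sV[(c/g)^p]\mu' \]
in $M(H_Q)$. By iteration, the expansion in (a) of an element of $S$ involves only $\gamma_1,\ldots,\gamma_r$. This applies to $\sF\gamma_1,\ldots,\sF\gamma_r$. By (b), their expansions define an $r$-dimensional formal subgroup of $H_Q$, namely $z_{r+1}=\cdots=z_m=0$. Its module contains $uM(G)$, so $u_Q$ factors through it. This proves the claim.

Next we clear denominators. Write $\gamma(\delta z)=\delta\mathsf Jz+\delta^2\Phi(z)$, where $\Phi$ has coefficients in $A$ and order at least two. Let $\mathsf J^*$ be the adjugate of $\mathsf J$, let $\Psi$ be the inverse of $z\mapsto z+\mathsf J^*\Phi(z)$, and put $\Theta(y)=\Psi(\mathsf J^*y)$. Then $\Theta$ has coefficients in $A$, has no constant term, and satisfies
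\[ \gamma(\delta\Theta(y))=\delta^2y. \]
Likewise $u(\delta^2x)=\delta^2u_1(x)$ for power series $u_1$ over $A$. The claim says that $\Theta_i(u_1(x))=0$ in $A\pow{x}$ for $i>r$.

Now suppose that $h\in H(fA)$ equals $u(g)$ with $g\in G(fR)$. The coordinates of $p^2g$ and $p^2h$ are divisible by $f^4$. So they can be written as $\delta^2x$ and $\delta^2y$, where $x$ has entries in $fR$ and $y$ has entries in $fA$. Then $y=u_1(x)$, so for $i>r$ the element $\Theta_i(y)\in A$ vanishes in $R$, and hence in $A$. Therefore $p^2h=\sum_{i\leq r}\gamma_i(\delta\Theta_i(y))$, and $p^{b+2}h\in uG(fA)$.
\end{proof}

\section{Lifting line bundles along arcs}\label{arcs}

Throughout this section $(A,\fm)$ is a complete Noetherian local ring of characteristic $p$, and $\cur X$ is a proper $A$-scheme with closed fibre $X_0$. Our goal is to show that the obstruction to lifting a line bundle is detected by finitely many arcs.

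Let $A\rightarrow A'$ be a local homomorphism to another such ring, and $I$ a proper ideal of $A'$. Let $\mathfrak X'$ be the completion of $\cur X_{A'}$ along its closed fibre, and put
\[ U^q(A',I)=H^q(\mathfrak X',1+I\cur O_{\mathfrak X'}). \]
The sheaf $1+I\cur O$ has a complete filtration with coherent graded pieces, so it is acyclic on affine opens. Fix a finite affine open cover of $\cur X$. Let $B^\bu$ be its ordered \v Cech complex, whose terms are $A$-algebras, and let $\widehat B'^\bu$ be the completed base change to $A'$. Then $U^q(A',I)$ is the cohomology of $1+I\widehat B'^\bu$, and in particular it is a $\Z_p$-module. If $I_1\subset I$ are ideals with the same radical, the identity $(1+x)^{p^n}=1+x^{p^n}$ shows that $U^q(A',I_1)\rightarrow U^q(A',I)$ is an isogeny.

A line bundle $\cur L$ on $\cur X_{A/I}$ has a coboundary $\ob(\cur L)\in U^2(A,I)$, which is additive in $\cur L$ and compatible with base change. By Grothendieck's existence theorem it vanishes if and only if $\cur L$ lifts to $\cur X$. Thus $\cur L$ lifts to $\Pic(\cur X)_{\Q}$ if and only if $\ob(\cur L)$ is torsion.

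\begin{lemma}\label{generic} Suppose that $A$ is a domain and not a field, and fix $q$. There is a non-zero $f_0\in\fm$ such that, for every non-zero multiple $f$ of $f_0$ and every injective arc $A\rightarrow R$, the kernel of $U^q(A,fA)\rightarrow U^q(R,fR)$ is killed by a power of $p$.
\end{lemma}

\begin{proof} Apply Proposition \ref{resolution} to $C=W(B^\bu)$. Choose $f_0$ so that $\cur X$ is flat over $A[1/f_0]$, and so that $f_0$ is a multiple of the element $\delta$ attached to $G^{q-1}\rightarrow G^q$ by Proposition \ref{image}. For $A'=A$ or $R$ we have natural maps of complexes
\[ G^\bu(fA')\longleftarrow P(fA')\longrightarrow1+f\widehat B'^\bu. \]
We will show that both induce isogenies on cohomology. The lemma then follows from Proposition \ref{image}, because $H^q(G^\bu(fA'))$ is a subgroup of the cokernel of $G^{q-1}(fA')\rightarrow G^q(fA')$.

Fix one of the two maps, and let $Z_n$ be the cone of the same map with $f$ replaced by $f^n$. The $Z_n$ form a complete filtration of $Z_1$, and $pZ_n\subset Z_{2n}$. For the first map, let $\Delta$ be the cone of $A'\otimes\Lie P\rightarrow A'\otimes\Lie G^\bu$, which is acyclic. For the second, let $\Delta$ be the cone of
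\[ A'\otimes_A\Lie P\rightarrow\widehat B'^\bu/(f\text{-power torsion}). \]
The source here is $A'\otimes^{\mathbf L}_AB^\bu$, and $\widehat B'^\bu$ computes $H^*(\cur X_{A'},\cur O)$ by the theorem on formal functions. Both have finitely generated cohomology, and they agree after inverting $f$, by flatness. Also the $f$-power torsion of $\widehat B'^\bu$ is killed by some $f^{n_0}$. So in both cases $\Delta$ is a complex without $f$-torsion, each $H^i(\Delta)$ is killed by a power of $f$, and (c) gives compatible identifications
\[ Z_n/Z_m=f^n\Delta/f^m\Delta\qquad(n_0\leq n\leq m\leq2n), \]
for some $n_0\geq1$.

Fix $i$, choose $c$ so that $f^c$ kills $H^i(\Delta)$ and $H^{i+1}(\Delta)$, and let $n>n_0+2c$. Take a cocycle $z\in Z_n$ of degree $i$, and represent it modulo $Z_{2n}$ by $f^ny$. Then $dy=f^ny'$ for a cocycle $y'$, and $f^cy'=dy''$ for some $y''$. The element $y-f^{n-c}y''$ is a cocycle, so $f^c(y-f^{n-c}y'')=dw$ for some $w$. Hence
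\[ f^ny=d(f^{n-c}w)+f^{2n-c}y'', \]
which shows that $z\in dZ_{n-c}+Z_{2n-2c}$. Since $2n-2c>n$ we can iterate, and completeness gives $z\in dZ_{n-c}$. Thus $H^i(Z_n)\rightarrow H^i(Z_1)$ is zero. As $p^nZ_1\subset Z_n$, the group $H^i(Z_1)$ is killed by $p^n$.
\end{proof}

Every non-maximal prime $\fp\subset A$ is the kernel of an arc. Indeed, $A/\fp$ is dominated by a discrete valuation ring, and the completion of that ring embeds in $k\pow{t}$ with $k$ algebraically closed.

\begin{theorem}\label{detect} Let $I\subset\fm$ be an ideal, and fix $q$. There are finitely many primes $\fp_1,\ldots,\fp_s$ of $A$, none containing $I$, with the following property. For any arcs $A\rightarrow R_i$ with kernels $\fp_i$, the kernel of
\[ U^q(A,I)\rightarrow\prod_{i=1}^sU^q(R_i,IR_i) \]
is killed by a power of $p$.
\end{theorem}

\begin{proof} We use Noetherian induction on $\Spec A$. If $I$ is nilpotent, then $U^q(A,I)$ is killed by a power of $p$, and we take $s=0$. Otherwise choose a minimal prime $\fp_1$ not containing $I$. Choose $f\in I\setminus\fp_1$ which lies in all the other minimal primes, and whose image in $A/\fp_1$ is a multiple of the element $f_0$ of Lemma \ref{generic}. Then $f\fp_1$ is nilpotent, hence so is $f\cur O\cap\fp_1\cur O$. It follows that $U^q(A,fA)\rightarrow U^q(A/\fp_1,fA/\fp_1)$ is an isogeny. The map $U^q(R_1,fR_1)\rightarrow U^q(R_1,IR_1)$ is an isogeny as well. By Lemma \ref{generic}, the kernel of
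\[ U^q(A,fA)\rightarrow U^q(R_1,IR_1) \]
is therefore killed by a power of $p$. Let $\fp_2,\ldots,\fp_s$ be the primes given by the induction hypothesis for $A/f$. The theorem follows from the exact sequence
\[ U^q(A,fA)\rightarrow U^q(A,I)\rightarrow U^q(A/f,I/f).\qedhere \]
\end{proof}

\begin{corollary}\label{valuative} There are an integer $e\geq0$ and non-maximal primes $\fp_1,\ldots,\fp_s$ of $A$ such that, for any arcs $A\rightarrow R_i$ with kernels $\fp_i$ and any $\cur L\in\Pic(X_0)$, the following are equivalent.
\begin{enumerate}
\item $\cur L$ lifts to $\Pic(\cur X)_{\Q}$.
\item $\cur L^{p^e}$ lifts to $\Pic(\cur X)$.
\item For each $i$, the pullback of $\cur L$ lifts to $\Pic(\cur X_{R_i})_{\Q}$.
\end{enumerate}
Moreover, for any ideal $I\subset\fm$, a line bundle on $\cur X_{A/I}$ lifts to $\Pic(\cur X)_{\Q}$ if and only if its restriction to $X_0$ does.
\end{corollary}

\begin{proof} The equivalence of (1) and (3) is Theorem \ref{detect} for $I=\fm$ and $q=2$. The same theorem for general $I$ shows that $U^2(A,I)\rightarrow U^2(A,\fm)$ has torsion kernel, which gives the last statement.

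It remains to bound the exponent of the torsion in $\ob(\Pic(X_0))$. By Theorem \ref{detect} we may assume that $A=k\pow{t}$ with $k$ algebraically closed. The group $U^2(A,\fm)$ has no non-zero $p$-divisible subgroup: if cocycles $x_n$ satisfy $x_n-px_{n+1}=dy_n$, then $x_0=d(\sum p^ny_n)$. Now $\Pic^0(X_0)$ is the group of points of a connected algebraic group, so $p^n\Pic^0(X_0)$ is $p$-divisible for large $n$, and is killed by $\ob$. The N\'eron--Severi group of $X_0$ is finitely generated \cite[XIII, 5.1]{SGA6}. So the torsion in $\ob(\Pic(X_0))$ has finite exponent, and this exponent is a power of $p$ because $U^2(A,\fm)$ is a $\Z_p$-module.
\end{proof}

\section{The variational Tate conjecture for divisors on proper schemes}\label{lef}

We now prove the main theorems, starting with a local calculation. Let $U$ be affine and \'etale over a toroidal $R$-scheme. Suppose given a closed immersion of log schemes
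\[ U\hookrightarrow\cur P=\Spec\fS[x_1,\ldots,x_a,y_1,\ldots,y_b], \]
where the log structure on $\cur P$ is generated by $t$ and the $x_i$. Give $\cur P$ the Frobenius lift that raises $t$, the $x_i$ and the $y_j$ to their $p$th powers. Let $B$ be the $t$-adic completion of $\cur O(U)$. Let $D$ be the $(p,t)$-adic completion of the log PD envelope of $U$ in $\cur P$, and let $J$ be the kernel of $D\rightarrow B$.

Each $D/(p^m,t^n)$ is flat over $\fS/(p^m,t^n)$, by \cite[\S6]{Kat89} or \cite[2.22]{HK94}. So $D$ has no $t$-torsion, and $D$ and $D/t^n$ have no $p$-torsion. Since $B$ has no $t$-torsion, $J\cap t^nD=t^nJ$. The ideal $J$ has divided powers and $\varphi$ lifts the Frobenius of $D/p$, so $\varphi(J)\subset pD$.

Let $\Omega=D\otimes\omega^\bu_{\cur P/\fS}$ be the log de Rham complex relative to $\fS$, and let $\Omega_J\subset\Omega$ be the subcomplex obtained by replacing $D$ by $J$ in degree zero. Then $\varphi/p:\Omega_J\rightarrow\Omega$ is defined. We form two complexes:
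\begin{gather*}
S^i=\Omega^i_J\oplus\Omega^{i-1},\qquad d(\alpha,\beta)=\bigl(d\alpha,\,(1-\varphi/p)\alpha-d\beta\bigr),\\
T=[\,1+J\rightarrow D^*\,]\quad\text{in degrees $0$ and $1$}.
\end{gather*}
The complex $T$ is quasi-isomorphic to $B^*[-1]$. Following \cite{Kat87}, define a map of complexes $\kappa:T\rightarrow S$ by $v\mapsto\log v$ in degree zero and by
\[ u\mapsto(d\log u,\ell(u)),\qquad\ell(u)=p^{-1}\log\bigl(u^p/\varphi(u)\bigr), \]
in degree one. Repeating the construction with $D/t$ gives $\overline T\rightarrow\overline S$. The maps $T\rightarrow\overline T$ and $S\rightarrow\overline S$ are surjective.

\begin{lemma}\label{symbol} The map $\kappa$ induces a quasi-isomorphism $\ker(T\rightarrow\overline T)\rightarrow\ker(S\rightarrow\overline S)$.
\end{lemma}

\begin{proof} The two kernels have complete filtrations, for $n\geq1$, by the subcomplexes $[1+t^nJ\rightarrow1+t^nD]$ and $t^nS$. The map $\kappa$ respects them. The $n$th graded piece on the left is quasi-isomorphic to $(t^nB/t^{n+1}B)[-1]$. On the right, $\varphi/p$ maps $t^n\Omega_J$ into $t^{pn}\Omega\subset t^{n+1}\Omega$. So the graded piece is the shifted cone of the inclusion $t^n\Omega_J/t^{n+1}\Omega_J\rightarrow t^n\Omega/t^{n+1}\Omega$, which is again $(t^nB/t^{n+1}B)[-1]$. For $u=1+t^nc$ we have $u^p\equiv1+pt^nc$ and $\varphi(u)\equiv1$ modulo $t^{n+1}$. Hence $\ell(u)\equiv t^nc$, and $\kappa$ induces the identity between the graded pieces.
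\end{proof}

A line bundle on a truncated simplicial scheme will mean a line bundle in level $0$, together with an isomorphism between its two pullbacks to level $1$ that satisfies the cocycle condition in level $2$. We keep the notation $M^q$ of Lemma \ref{free}.

\begin{proposition}\label{simplicial} Let $\cur Y^\bu$ be a $3$-truncated simplicial toroidal $R$-scheme, and $\cur L$ a line bundle on $Y_0^\bu$. If $c_1(\cur L)\in M^2/tM^2$ lifts to $(M^2)^{\varphi=p}$, then a positive power of $\cur L$ lifts to a line bundle on $\cur Y^\bu$.
\end{proposition}

\begin{proof} For each $n$ choose an affine \'etale cover $U'^n\rightarrow\cur Y^n$ admitting a chart, and a closed immersion $U'^n\hookrightarrow\cur P'^n$ as above. Arrange that $\cur L$ is trivial on the special fibre of $U'^0$. Each injection $[m]\rightarrow[n]$ gives a map $\cur Y^n\rightarrow\cur Y^m$, along which we pull back $U'^m$. Let $U^n$ be the fibre product of all these pullbacks over $\cur Y^n$, and let $\cur P^n$ be the corresponding product of the $\cur P'^m$ over $\fS$. Since the $\cur Y^n$ are separated, $U^n\rightarrow\cur P^n$ is a closed immersion of affine log schemes, and these immersions commute with the face maps. Now form the \v Cech nerves of $U^n\rightarrow\cur Y^n$ and $\cur P^n\rightarrow\Spec\fS$. Apply the above constructions to every term, and write $\mathbf T$, $\mathbf S$ and $\boldsymbol\Omega$ for the total complexes.

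The group $H^2(\mathbf T)$ classifies line bundles on the $t$-adic completion of $\cur Y^\bu$ that are trivial on $U^0$. These algebraise, with their descent data, by Grothendieck's existence theorem. Similarly $\cur L$ defines a class $\lambda\in H^2(\overline{\mathbf T})$, and we must show that a multiple of $\lambda$ lifts to $H^2(\mathbf T)$. By Lemma \ref{symbol} and the two long exact sequences, it is enough to lift $\kappa(\lambda)$ to $H^2(\mathbf S)_{\Q}$.

The complex $\boldsymbol\Omega$ computes the derived $t$-adic completion of the log crystalline cohomology of $\cur Y^\bu/\fS$. That cohomology is a perfect complex, so it is already complete. As $\Omega/\Omega_J$ is killed by $p$, Lemma \ref{free} gives exact sequences
\begin{gather*}
M^1\rightarrow H^2(\mathbf S)_{\Q}\rightarrow(M^2)^{\varphi=p}\rightarrow0,\\
M^1/tM^1\rightarrow H^2(\overline{\mathbf S})_{\Q}\rightarrow(M^2/tM^2)^{\varphi=p}\rightarrow0,
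\end{gather*}
compatible with reduction modulo $t$. The image of $\kappa(\lambda)$ in $M^2/tM^2$ is represented by the usual logarithmic cocycle, so it is $c_1(\cur L)$ up to sign. By hypothesis it lifts to $(M^2)^{\varphi=p}$. Since $M^1\rightarrow M^1/tM^1$ is surjective, it follows that $\kappa(\lambda)$ lifts to $H^2(\mathbf S)_{\Q}$.
\end{proof}

\begin{lemma}\label{descent} Let $\cur X$ be a proper $R$-scheme, $\cur Y^\bu$ a cover defined over $R$ itself, and $\cur L\in\Pic(X_0)$. If the pullback of $\cur L$ to $Y_0^\bu$ lifts to $\cur Y^\bu$, then $\cur L$ lifts to $\Pic(\cur X)[1/p]$.
\end{lemma}

\begin{proof} For a proper $\cur X$-scheme $\cur T$, let $\mathscr G(\cur T)$ be the groupoid of line bundles on the perfection of $\cur T$, equipped with an isomorphism to $\cur L$ over the perfection of $T_0$. Line bundles on perfections satisfy descent along proper surjections \cite[Theorem 4.1]{BS17}, and hence so does $\mathscr G$. If the generic fibre of $\cur T$ is empty, then $\mathscr G(\cur T)$ is the trivial groupoid.

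Suppose that $\cur T'\rightarrow\cur T$ is surjective on generic fibres. Then $\cur T'\sqcup T_0\rightarrow\cur T$ is surjective, and its \v Cech nerve differs from that of $\cur T'\rightarrow\cur T$ by disjoint summands with empty generic fibre. So $\mathscr G$ is a stack for the topology whose coverings are the maps surjective on generic fibres. In this topology $\cur Y^\bu$ is a truncated hypercovering of $\cur X$. The given lift therefore descends to an object of $\mathscr G(\cur X)$. Finally, passing to the perfection inverts $p$ in the Picard group \cite[Lemma 3.5]{BS17}.
\end{proof}

\begin{theorem}\label{main} Let $\cur X$ be any proper scheme over $R=k\pow{t}$. A class $\cur L\in\Pic(X_0)_{\Q}$ lifts to $\Pic(\cur X)_{\Q}$ if and only if $\spe(c_1(\cur L))\in H^2_\rig(X/\cur R)$ lies in $H^2_\rig(X/\cur E^\dagger)$.
\end{theorem}

\begin{proof} The condition is necessary by Proposition \ref{sp}(2). Conversely, we may assume that $\cur L$ is a line bundle. Choose a cover $\cur Y^\bu$, defined over $R'$. By Propositions \ref{sp}(1) and \ref{simplicial}, a power of the pullback of $\cur L$ lifts to $\cur Y^\bu$. By Lemma \ref{descent}, the pullback of $\cur L$ lifts to $\Pic(\cur X_{R'})_{\Q}$. The only non-maximal prime of $R$ is the kernel of the arc $R\rightarrow R'$, so Corollary \ref{valuative} shows that $\cur L$ lifts to $\Pic(\cur X)_{\Q}$.
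\end{proof}

\begin{theorem}\label{general} Let $A$ be a complete Noetherian local ring of characteristic $p$, and $\cur X$ a proper $A$-scheme with closed fibre $X_0$. There are an integer $e\geq0$ and finitely many arcs $a_1,\ldots,a_s$ such that, for every $\cur L\in\Pic(X_0)$, the following are equivalent.
\begin{enumerate}
\item $\cur L$ lifts to $\Pic(\cur X)_{\Q}$.
\item $\cur L^{p^e}$ lifts to $\Pic(\cur X)$.
\item $\spe_a(c_1(\cur L))\in H^2_\rig(X_a/\cur E^\dagger)$ for every arc $a$.
\item $\spe_a(c_1(\cur L))\in H^2_\rig(X_a/\cur E^\dagger)$ for $a=a_1,\ldots,a_s$.
\end{enumerate}
\end{theorem}

\begin{proof} Take $e$ and arcs $a_i$ as in Corollary \ref{valuative}, and apply Theorem \ref{main} to the base change of $\cur X$ along each arc.
\end{proof}

\begin{remark} By the last part of Corollary \ref{valuative}, condition (3) also decides when a line bundle on $\cur X_{A/I}$ lifts rationally, for any proper ideal $I$. The reduction to arcs is special to characteristic $p$. Over $\mathbb C[\epsilon]/(\epsilon^2)$ all arcs are constant, yet a first order deformation of a K3 surface can obstruct every positive power of a line bundle.
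\end{remark}

\begin{remark} Theorem \ref{main} contains the logarithmic half of \cite[Theorem 4.5]{LP19} as well. If $\cur X$ is semistable with log structure $\cur M$, then the restriction of $\cur M^{\mathrm{gp}}/\cur O^*$ to $X_0$ is the direct image of $\Z$ from the normalisation. Its first \'etale cohomology vanishes, so every logarithmic line bundle on $X_0$ comes from an ordinary one.
\end{remark}

The theorem also characterises the \emph{algebraic} classes on the generic fibre, meaning those in the image of $\Pic(X)_{\Q}$.

\begin{corollary}\label{algebraic} Let $X$ be a proper $F$-scheme. A class $\alpha\in H^2_\rig(X/\cur E^\dagger)$ is algebraic if and only if $\alpha=\spe(c_1(\cur L))$ for some proper model $\cur X$ of $X$ over $R$ and some $\cur L\in\Pic(X_0)_{\Q}$. If $X$ has a regular proper model, it suffices to consider that one.
\end{corollary}

\begin{proof} If $\alpha=\spe(c_1(\cur L))$, then $\cur L$ lifts by Theorem \ref{main}, and $\alpha$ is algebraic by Proposition \ref{sp}(2). For the converse it suffices to extend a line bundle on $X$ to some proper model. This is possible on any regular model. In general, extend it to a coherent sheaf on a proper model, and flatten that sheaf by a blow-up centred in the special fibre.
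\end{proof}

\section{Global results}\label{glob}

We finish with two applications to families over varieties. The first is the divisor case of Morrow's conjecture, with no projectivity assumption.

\begin{theorem} Let $f:\cur X\rightarrow S$ be a smooth proper morphism of smooth $k$-varieties, $s\in S$ a closed point, and $\cur L\in\Pic(\cur X_s)_{\Q}$. The following are equivalent.
\begin{enumerate}
\item $c_1(\cur L)$ is the restriction of $c_1(\widetilde{\cur L})$ for some $\widetilde{\cur L}\in\Pic(\cur X)_{\Q}$.
\item $c_1(\cur L)$ lifts to $H^2_\cris(\cur X/W)_{\Q}^{\varphi=p}$.
\item $c_1(\cur L)$ lifts to $H^2_\cris(\cur X/W)_{\Q}$.
\item $c_1(\cur L)$ lifts to a global section of the isocrystal $R^2f_*\cur O_{\cur X/K}$.
\end{enumerate}
\end{theorem}

\begin{proof} Only $(4)\Rightarrow(1)$ needs proof. We may assume that $S$ is connected. Let $\alpha$ be the given section, and let $a:\widehat{\cur O}_{S,s}\rightarrow k'\pow{t}$ be an arc. Pulling back $\alpha$ gives a horizontal element of $H^2_\cris(\cur X_a/W(k')\pow{t})[1/p]$ reducing to $c_1(\cur L)$. By Lemma \ref{dwork}, applied to the constant cover, this element is $\spe_a(c_1(\cur L))$. So Theorem \ref{general} shows that $\cur L$ lifts rationally over $\widehat{\cur O}_{S,s}$.

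The rest follows the proof of \cite[Theorem 1.4]{Mor14}. By Artin approximation, $\cur L$ lifts to some $\cur L'\in\Pic(\cur X_U)_{\Q}$, where $U$ is a connected \'etale neighbourhood of $s$. A section of a convergent isocrystal on a connected smooth variety is determined by its value at one point \cite[Theorem 4.1]{Ogu84}, so $\cur L'$ has class $\alpha|_U$. Choose a dense open $S'\subset S$ over which $U$ is finite, of degree $d$. The norm of $\cur L'$, divided by $d$, is an element of $\Pic(\cur X_{S'})_{\Q}$ with class $\alpha|_{S'}$. As $\cur X$ is regular, it extends to some $\widetilde{\cur L}\in\Pic(\cur X)_{\Q}$. The class of $\widetilde{\cur L}$ agrees with $\alpha$ on $S'$, hence on $S$, and in particular at $s$.
\end{proof}

For the second application, let $F$ now be a function field in one variable over $k$, and $X$ a smooth projective $F$-variety. We use the overconvergent $F$-isocrystal $\cur H^2_\rig(X/K)$ of \cite[\S5]{LP19}, together with the restriction maps
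\[ r_v:\cur H^2_\rig(X/K)^{\nabla=0}\rightarrow H^2_\rig(X_{F_v}/\cur E_v^\dagger)^{\nabla=0}. \]
These are defined at every place $v$, by base change to $\cur E_v$ and \cite[Theorem 5.1]{Ked04}.

\begin{theorem} Let $v$ be any place of $F$. A class $\alpha\in\cur H^2_\rig(X/K)^{\nabla=0}$ is in the image of $\Pic(X)_{\Q}$ if and only if $r_v(\alpha)=\spe(c_1(\cur L))$ for some proper model of $X_{F_v}$, with special fibre $X_v$, and some $\cur L\in\Pic(X_v)_{\Q}$. If there is a regular proper model at $v$, it suffices to consider that one.
\end{theorem}

\begin{proof} By Corollary \ref{algebraic}, the condition says that $r_v(\alpha)$ comes from $\Pic(X_{F_v})_{\Q}$. That this is equivalent to the algebraicity of $\alpha$ is the approximation and norm argument which ends the proof of \cite[Theorem 5.2]{LP19}. That argument does not involve the reduction of $X$ at $v$.
\end{proof}

\end{document}
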